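# The less-known arm comes first: Berry's conjecture for normal bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose one arm of a Bayesian two-armed bandit has at least the prior mean of the other and is also less well known. Berry (1972) conjectured, for Bernoulli rewards and a finite horizon, that it is optimal to pull this arm first. Yu (2011) extended the conjecture to exponential families with conjugate priors. We prove it for normal rewards, for all prior parameters, every horizon, and every nonincreasing log-concave discount sequence, including the undiscounted case. We also prove two monotonicity laws for the optimal exploration bonus. The proof is a strengthened induction, loosely analogous to that of Litwack, Pikhurko and Pongnumkul for the card game Dundee. For Bernoulli rewards we do not settle the conjecture, but we enlarge the range of horizons for which it is known.

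## 1. Introduction

Arm $i\in\{1,2\}$ yields independent $N(\theta_i,1)$ rewards. The unknown means have independent priors
$$\theta_1\sim N(m_1,1/s),\qquad \theta_2\sim N(m_2,1/t).$$
The real numbers $s,t>0$ are the *weights* of the arms. In each of $N$ rounds the player pulls one arm, chosen using all earlier observations. The reward in round $k$ is multiplied by $a_k$, and the aim is to maximize the expected total.

Call the discount sequence *admissible* if
$$a_1\ge\dots\ge a_N>0,\qquad a_k^2\ge a_{k-1}a_{k+1}\quad(1<k<N).$$
The main example is $a_1=\dots=a_N=1$. Truncated geometric sequences are also admissible.

### The conjecture and previous results

If $m_1\ge m_2$ and $s\le t$, then both exploitation and exploration appear to favour arm 1. Berry [1] conjectured that such an arm is optimal in the undiscounted finite-horizon Bernoulli bandit. Joshi [4] published a proof that was later found to be flawed, and the conjecture is treated as open in [6, 7, 8]. Yu [7, §8] posed it for all one-parameter exponential families with conjugate priors.

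The best previous results known to me are the following.

* Gittins and Wang [3] proved it for normal and Bernoulli arms under *infinite-horizon geometric* discounting. Yu [7] extended this to exponential families. These proofs use the Gittins index theorem [2], which does not apply to a finite horizon.
* For general discounting, Yu [7, Theorem 2] proved that the *value* of the bandit decreases in each weight. This does not determine which arm to pull. He also obtained monotonicity of the optimal decision when one arm is completely *known* [7, §5].
* For undiscounted Bernoulli arms, Zhang and Wu [8] proved the conjecture for two-point priors. They also proved it for beta priors when $N\le\lfloor p/q\rfloor+1$, where $\mathrm{Beta}(p,q)$ is the prior of the less-known arm.

### New results

**Theorem 1.** *Consider the normal bandit with any horizon $N$ and any admissible discount sequence. If $m_1\ge m_2$ and $s\le t$, then it is optimal to pull arm 1 first. It is the only optimal first pull if $m_1>m_2$, or if $s<t$ and $N\ge2$.*

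The proof also describes the optimal policy when exploration and exploitation conflict.

**Theorem 2.** *In the same setting, suppose $n$ rounds remain and the current weights satisfy $s\le t$. There is a bonus $b_n(s,t)\ge0$ such that arm 1 is optimal exactly when $m_1+b_n(s,t)\ge m_2$. Moreover:*

1. *$b_n(s,t)\ge b_{n-1}(s+1,t)$ if $n\ge2$ and $s+1\le t$.*
2. *$t\,b_n(s,t)\ge t'\,b_n(s',t')$ if $s\le s'\le t'\le t$. In particular, the bonus of the less-known arm is nonincreasing in its weight.*

These are analogues, for two unknown arms, of the one-armed results in [7, §5]. For Bernoulli arms we obtain a partial result whose range strictly contains that of the beta result in [8].

**Theorem 3.** *Let two Bernoulli arms have independent priors $\mathrm{Beta}(p,q)$ and $\mathrm{Beta}(p',q')$, where $p/q\ge p'/q'$ and $\delta:=p'+q'-p-q\ge0$. For any positive nonincreasing discount sequence, arm 1 is optimal if $N\le \delta+p/q+4$.*

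### Method

Litwack, Pikhurko and Pongnumkul [5] prove that greedy play is optimal in Dundee by first proving a stronger statement, their Lemma 9. It compares *two different positions*, related by transferring cards between values. An explicit rescaling makes the two one-step recursions comparable term by term. Optimality then follows from one particular transfer.

Like them, we strengthen the induction. Our comparison is loosely analogous, transferring prior weight between the arms; this is statement (T) below. The transfer that exchanges the two weights gives Theorem 1.

There is an additional obstacle. Our comparison survives an observation only if the posterior mean stays above a reference level. Statement (H) shows that the other observations contribute nothing to the relevant term. We prove (H) by reflection, using a shape property (S), which in turn follows from (T). A single induction establishes all of them.

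## 2. The recursion and the inductive statement

Write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. Let $Z$ be standard normal, with density $\varphi$ and upper tail $\bar\Phi$. Let $\varphi_\sigma$ be the density of $\sigma Z$.

Pulling an arm of mean $m$ and weight $s$ changes its weight to $s+1$. Its new mean is distributed as $m+\sigma_sZ$, where
$$\sigma_s=\big(s(s+1)\big)^{-1/2}.$$

Put $\gamma_1=0$ and $\gamma_n=a_{N-n+2}/a_{N-n+1}$ for $2\le n\le N$. Admissibility gives
$$0=\gamma_1<\gamma_2\le\dots\le\gamma_N\le1 .$$
When $n$ rounds remain, normalize the current discount to 1. Let $Q_n^i$ be the value of pulling arm $i$ and then playing optimally. Let $V_n=\max(Q^1_n,Q^2_n)$, with $V_0=0$, and let $\Delta_n=Q_n^1-Q_n^2$. Thus $\Delta_1=y$, where $y=m_1-m_2$.

The following recursion goes back to Berry [1]; see also [7, §3]. For $n\ge2$, substituting $V_{n-1}=Q^2_{n-1}+\Delta_{n-1}^+$ gives
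$$Q^1_n=m_1+\gamma_nm_2+\gamma_n\gamma_{n-1}\,\mathbb E V_{n-2}(\text{both arms updated})+\gamma_n\mathbb E\Delta^+_{n-1}(\text{arm 1 updated}).$$
Subtract the corresponding formula for $Q_n^2$. By induction, $\Delta_n$ depends only on $(y;s,t)$. By symmetry,
$$\Delta_n(y;s,t)=-\Delta_n(-y;t,s).\tag{1}$$
The subtraction then gives
$$\Delta_n(y;s,t)=(1-\gamma_n)y+\gamma_n\big[F_n(y;s,t)-F_n(-y;t,s)\big],\tag{2}$$
where
$$F_n(y;s,t)=\mathbb E\,\Delta_{n-1}^+(y+\sigma_sZ;\,s+1,t).$$
We set $\Delta_0(y;s,t)=y$ by convention. Then (2) also holds for $n=1$.

By induction from (2), $\Delta_n$ is continuous and strictly increasing in $y$, and $\Delta_n-y$ is bounded in $y$. In particular, all expectations below are finite.

Let $\beta_n(s,t)$ be the unique zero of $\Delta_n(\cdot\,;s,t)$. Define, for all $s,t>0$,
$$b_n(s,t)=\beta_n(s,t)^-.$$
By (1),
$$\beta_n(s,t)=b_n(t,s)-b_n(s,t).\tag{3}$$

**Proposition 4.** *The following hold for $1\le n\le N$ and all positive weights.*

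**(B$_n$)** *If $s\ge t$, then $\beta_n(s,t)\ge0$. Equivalently, $b_n(s,t)=0$.*

**(H$_n$)** *If $s+1\le t$, then $\Delta_n^-(y;s,t)\le\Delta_{n-1}^-(y;s+1,t)$ for all $y$.*

**(T$_n$)** *If $s\le s'$, $t\ge t'$, $u\ge s\,b_n(t,s)$ and $v\ge t'\,b_n(s',t')$, then*
$$\Delta_n\Big(\frac us-\frac vt;\,s,t\Big)\ \ge\ \Delta_n\Big(\frac u{s'}-\frac v{t'};\,s',t'\Big).$$

**(C$_n$)** *If $s\le s'$ and $t\ge t'$, then $t\,b_n(s,t)\ge t'\,b_n(s',t')$.*

**(R$_n$)** *If $s\ge t$ and $y\ge0$, then $F_n(-y;t,s)\ge F_n(-y;s,t)$.*

**(S$_n$)** *If $s\ge t$, then $\Delta_n^+(y;s,t)/y$ is nondecreasing on $(0,\infty)$ and is at most 1.*

For $n=1$ these follow from $\Delta_1=\Delta_0=y$ and the fact that $\mathbb E(x+\sigma Z)^+$ increases with $\sigma$. Statements (B$_0$) and (S$_0$) also hold.

After two lemmas, Sections 4–6 carry out the inductive step. In those sections $n\ge2$, and all six statements are assumed for smaller horizons.

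## 3. Two Gaussian lemmas

The first lemma supplies the rescaling.

**Lemma 5.** *Let $0<s\le s'$, $x'\ge0$ and $x\ge(s'/s)x'$. If $x'+\sigma_{s'}z\ge0$, then*
$$x+\sigma_sz\ \ge\ \frac{s'+1}{s+1}\,(x'+\sigma_{s'}z).$$

*Proof.* The ratio $\rho=\sigma_s/\sigma_{s'}$ is the geometric mean of $s'/s$ and $(s'+1)/(s+1)$. Hence $s'/s\ge\rho\ge(s'+1)/(s+1)$. The first inequality gives $x+\sigma_sz\ge\rho(x'+\sigma_{s'}z)$, and the second finishes the proof. ∎

For $h\ge0$ on $(0,\infty)$ and $x>0$, define
$$K_\sigma h(x)=\int_0^\infty k(x,z)h(z)\,dz,\qquad k(x,z)=\varphi_\sigma(x-z)-\varphi_\sigma(x+z)>0.$$
Put $K_\sigma h(x)=0$ for $x\le0$. This is the reflection-principle kernel of Brownian motion killed at zero. If $h$ vanishes on $(-\infty,0]$ and has at most linear growth, then
$$K_\sigma h(x)=\mathbb Eh(x+\sigma Z)-\mathbb Eh(-x+\sigma Z)\qquad(x>0).\tag{4}$$
In particular, $K_\sigma$ fixes the function $x^+$.

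**Lemma 6.**

*(a) If $h(x)/x$ is nondecreasing on $(0,\infty)$, then so is $K_\sigma h(x)/x$. The same holds with "nonincreasing".*

*(b) Let $\psi,d\ge0$ on $(0,\infty)$, with $d(x)\le x$. If $\psi(x)/x$ and $d(x)/x$ are nonincreasing, then*
$$\int_0^\infty\psi\,K_\sigma d\ \le\ \int_0^\infty\psi\,d.$$

*(c) Let $Y_0=c\le0$, and let $Y_1,\dots,Y_r$ be obtained by adding independent, centred, nondegenerate normal increments. Let $c_1,\dots,c_{r-1}\le0$. Let $\psi$ be the subprobability density of $Y_r$ on the event $\{Y_j>c_j\text{ for }1\le j<r\}$. Then $\psi(x)/x$ is nonincreasing on $(0,\infty)$.*

*Proof.* (a) This is the standard monotonicity of the three-dimensional Bessel kernel. For $x>0$, the function $\pi_x(z)=zk(x,z)/x$ is a probability density on $(0,\infty)$, and $K_\sigma h(x)/x$ is the $\pi_x$-mean of $h(z)/z$.

For $x_2>x_1$, the ratio $\pi_{x_2}(z)/\pi_{x_1}(z)$ is a constant multiple of $\sinh(x_2z/\sigma^2)/\sinh(x_1z/\sigma^2)$. This increases in $z$ because $w\coth w$ increases on $(0,\infty)$. Thus $\pi_x$ is stochastically increasing in $x$, which proves (a).

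(b) Put $h(x)=d(x)/x$ and $J(x,z)=xz\,k(x,z)$. The kernel $J$ is symmetric, and $\int_0^\infty J(x,z)\,dz=x^2$. For $0<a<\infty$,
$$\int_0^a x\big(K_\sigma d(x)-d(x)\big)\,dx=\int_0^a\!\!\int_0^\infty J(x,z)\big(h(z)-h(x)\big)\,dz\,dx .$$
The part with $z<a$ vanishes by symmetry. The part with $z>a$ is nonpositive.

This proves (b) for $\psi(x)=x\mathbf 1_{(0,a)}(x)$, and monotone convergence allows $a=\infty$. A nonnegative nonincreasing function is, almost everywhere, a mixture of such indicators. Tonelli's theorem gives the general case.

(c) Use induction on the number of steps. Let $\nu$ be the law of the surviving walk at some step. Suppose its restriction to $(0,\infty)$ has density $\psi_0$, with $\psi_0(x)/x$ nonincreasing. Initially this holds with $\psi_0=0$. After one more increment, the density at $x>0$ is
$$\int_{(-\infty,0]}\varphi_\sigma(x-z)\,\nu(dz)+\int_0^\infty\varphi_\sigma(x+z)\psi_0(z)\,dz+K_\sigma\psi_0(x).$$
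The first two terms are nonnegative and nonincreasing in $x$, and they remain so after division by $x$. Part (a) handles the third. Killing at a level $c_j\le0$ does not change the density on $(0,\infty)$. ∎

## 4. Proof of (H$_n$)

Let $s+1\le t$, and put $r=\min(\lfloor t-s\rfloor,\,n-1)\ge1$. For $0\le k\le r+1$, let
$$A_k(x)=\Delta_{n-k}(x;s+k,t),$$
and let $z_k$ be its zero. For $0\le k\le r$, put
$$\eta_k=\gamma_{n-k},\qquad \tau_k=\sigma_{s+k},\qquad M_k(x)=\mathbb E\,\Delta^-_{n-k-1}(x-\sigma_tZ;\,s+k,t+1).$$
Then $1\ge\eta_0\ge\dots\ge\eta_r\ge0$. Equations (1) and (2) give
$$A_k(x)=(1-\eta_k)x+\eta_k\big[\mathbb EA_{k+1}^+(x+\tau_kZ)-M_k(x)\big].\tag{5}$$

It suffices to prove
$$A_0(c)\ge A_1(c)\qquad\text{for every }c\le z_1.\tag{6}$$
Indeed, (6) gives $A_0^-\le A_1^-$ on $(-\infty,z_1]$. It also gives $A_0(z_1)\ge0$, so both negative parts vanish on $[z_1,\infty)$.

### Step 1: consequences of the induction hypothesis

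**(i)** $z_1\le\dots\le z_r\le0$.

This follows from (H) and (B) at smaller horizons, since $s+r\le t$.

**(ii)** Each $M_k$ is nonincreasing, and $M_k\le M_{k+1}$ for $k<r$.

The first assertion holds because $\Delta$ is increasing. The second is (H$_{n-k-1}$) for the weights $(s+k,t+1)$.

**(iii)** $M_k(x)\le\mathbb E(x+\tau_kZ)^-$ for $k\le r$.

By (1), (B) and (S), we have $\Delta_{n-k-1}^-(w;s+k,t+1)\le w^-$ for all $w$. Now use $\sigma_t\le\tau_k$.

**(iv)** Let $d(x)=x^+-A_{r+1}^+(x)$ and $K=K_{\tau_r}$. Then $d=0$ on $(-\infty,0]$. On $(0,\infty)$, the ratio $d(x)/x$ is nonincreasing with values in $[0,1]$, and
$$A_r(x)\ge x-\eta_rKd(x).\tag{7}$$

If $r=n-1$, this is immediate, because $A_r(x)=A_{r+1}(x)=x$.

Otherwise $s+r\le t<s+r+1$, and the claims about $d$ follow from (B) and (S) for $A_{r+1}$. For $x>0$, statement (R$_{n-r}$) gives
$$F_{n-r}(-x;t,s+r)\le F_{n-r}(-x;s+r,t).$$
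By (2) and (4), therefore,
$$A_r(x)\ge(1-\eta_r)x+\eta_rKA_{r+1}^+(x)=x-\eta_rKd(x).$$

### Step 2: coupled walks

Fix $c\le z_1$. Let $Z_1,\dots,Z_r$ be independent standard normals, and let $\mathbb E_k$ denote expectation conditional on $Z_1,\dots,Z_k$. Define
$$X_0=Y_0=c,\qquad X_{k+1}=X_k+\tau_kZ_{k+1},\qquad Y_{k+1}=Y_k+\tau_{k+1}Z_{k+1}.$$
For $0\le k<r$, let
$$E_k=\{Y_j>z_{j+1}\text{ for }1\le j\le k\}.$$

As long as $Y_1,\dots,Y_k\ge c$, repeated use of Lemma 5 gives
$$X_k-c\ge\frac{s+k+1}{s+k}(Y_k-c).$$
By (i), it follows that
$$X_k\ge Y_k\ \text{ on }E_k\quad(k<r),\qquad X_r\ge Y_r\ \text{ on }E_{r-1}\cap\{Y_r>0\}.\tag{8}$$

For $0\le k\le r$, define the nonnegative random variables
$$P_k=\Big(\prod_{j=k}^r\eta_j\Big)\mathbb E_k\big[Kd(Y_r)\mathbf 1_{E_{r-1}}\big],\qquad
L_k=\Big(\prod_{j=k+1}^r\eta_j\Big)\mathbb E_k\big[d(Y_r)\mathbf 1_{E_{r-1}}\big].$$
For $k<r$ they satisfy $P_k=\eta_k\mathbb E_kP_{k+1}$ and $L_k=\eta_{k+1}\mathbb E_kL_{k+1}$.

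By (i), the starting point and all killing levels are at most zero. So Lemma 6(c) applies to the density of $Y_r$ on $E_{r-1}$. Lemma 6(b), together with (iv) and $\eta_0\le1$, gives
$$P_0\le L_0.\tag{9}$$

### Step 3: backward comparison

For $1\le k\le r$, set
$$U_k=A_k^+(X_k)+P_k,\qquad W_k=A_{k+1}^+(Y_k)+L_k.$$
We prove by downward induction on $k$ that
$$U_k\ge W_k\ge Y_k^+\qquad\text{on }E_{k-1}.\tag{10}$$

For $k=r$, we have $W_r=Y_r^+$ on $E_{r-1}$. If $Y_r\le0$, then (10) follows from $U_r\ge0$. If $Y_r>0$, it follows from (7) and (8).

Now let $0\le k<r$ and assume (10) for $k+1$. Work on $E_k$, and put
$$G=\mathbb E_kW_{k+1}-M_{k+1}(Y_k).$$
By (iii),
$$G\ge\mathbb E_kY_{k+1}^+-\mathbb E_kY_{k+1}^-=Y_k.$$
By (5), (ii) and (8),
$$A_k(X_k)+P_k=(1-\eta_k)X_k+\eta_k\big[\mathbb E_kU_{k+1}-M_k(X_k)\big]\ \ge\ Y_k+\eta_k(G-Y_k).$$
Also by (5),
$$A_{k+1}(Y_k)+L_k=Y_k+\eta_{k+1}(G-Y_k).$$
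Since $\eta_k\ge\eta_{k+1}\ge0$, we conclude that
$$A_k(X_k)+P_k\ \ge\ A_{k+1}(Y_k)+L_k\ \ge\ Y_k\qquad\text{on }E_k.\tag{11}$$

Suppose $k\ge1$. On $E_k$ we have $A_{k+1}(Y_k)>0$, so (11) gives (10) there. On $E_{k-1}\setminus E_k$ we have $Y_k\le z_{k+1}\le0$ and $L_k=0$. Hence $W_k=Y_k^+=0\le U_k$. This completes the proof of (10).

Finally, (11) for $k=0$ reads $A_0(c)+P_0\ge A_1(c)+L_0$. Together with (9), it proves (6), and hence (H$_n$). ∎

We record the consequence
$$b_n(s,t)\ge b_{n-1}(s+1,t)\qquad\text{for all }s,t>0.\tag{12}$$
If $s+1\le t$, this follows from (H$_n$). Otherwise the right side is zero by (B$_{n-1}$).

## 5. Proof of the transfer inequality (T$_n$)

Let $s,s',t,t',u,v$ be as in (T$_n$). Put
$$y=\frac us-\frac vt,\qquad y'=\frac u{s'}-\frac v{t'}.$$
Since $u,v\ge0$, we have $y\ge y'$. We claim that for every real $z$,
$$\Delta_{n-1}^+(y+\sigma_sz;s+1,t)\ \ge\ \Delta_{n-1}^+(y'+\sigma_{s'}z;s'+1,t').\tag{13}$$

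We may assume that the right side is positive. Define
$$u_1=(s'+1)\big(u/s'+\sigma_{s'}z\big).$$
By (3), positivity means
$$\frac{u_1}{s'+1}-\frac v{t'}>b_{n-1}(t',s'+1)-b_{n-1}(s'+1,t').$$
The hypothesis on $v$ and (12) give
$$v\ge t'\,b_{n-1}(s'+1,t').\tag{14}$$
Combining these two inequalities, and then using (C$_{n-1}$), we get
$$u_1>(s'+1)\,b_{n-1}(t',s'+1)\ge(s+1)\,b_{n-1}(t,s+1)\ge0.\tag{15}$$

Since $u_1>0$, Lemma 5 gives $u/s+\sigma_sz\ge u_1/(s+1)$. Inequalities (14) and (15) are the hypotheses of (T$_{n-1}$) for the weight pairs $(s+1,t)$ and $(s'+1,t')$. Therefore
$$\begin{aligned}
\Delta_{n-1}(y+\sigma_sz;s+1,t)&\ge\Delta_{n-1}\Big(\frac{u_1}{s+1}-\frac vt;\,s+1,t\Big)\\
&\ge\Delta_{n-1}\Big(\frac{u_1}{s'+1}-\frac v{t'};\,s'+1,t'\Big).
\end{aligned}$$
This proves (13). Taking expectations gives
$$F_n(y;s,t)\ge F_n(y';s',t').$$

The hypotheses of (T$_n$) are invariant under the substitution
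$$(s,t,s',t',u,v)\mapsto(t',s',t,s,v,u).$$
The same argument therefore gives
$$F_n(-y';t',s')\ge F_n(-y;t,s).$$
Inserting these two inequalities and $y\ge y'$ into (2) proves (T$_n$). ∎

## 6. Exchanging the weights: (R$_n$), (B$_n$), (S$_n$) and (C$_n$)

Fix $s\ge t$. Put
$$f=\Delta_{n-1}^+(\cdot\,;s+1,t),\qquad g=\Delta_{n-1}^+(\cdot\,;t+1,s),\qquad\lambda=\frac{s+1}{t+1},\qquad b=b_n(t,s).$$
By (B$_{n-1}$), $f$ vanishes on $(-\infty,0]$. By (12), $g$ vanishes on $(-\infty,-b]$. Also
$$\sigma_t/\sigma_s\ge\lambda\ge1,\tag{16}$$
and both inequalities are strict if $s>t$.

We first show that
$$g(\lambda x)\ge f(x)\qquad\text{for all }x.\tag{17}$$
Suppose $f(x)>0$, and let $u=(s+1)x$. By (B$_{n-1}$) we have $b_{n-1}(s+1,t)=0$. Hence (3) and (C$_{n-1}$) give
$$u>(s+1)\,b_{n-1}(t,s+1)\ge(t+1)\,b_{n-1}(s,t+1).$$
Thus (T$_{n-1}$) applies with $v=0$, unprimed weights $(t+1,s)$ and primed weights $(s+1,t)$. It gives (17).

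Now define
$$R(y)=F_n(-y;t,s)-F_n(-y;s,t)=\mathbb Eg(-y+\sigma_tZ)-\mathbb Ef(-y+\sigma_sZ).$$
By (17), the function $\varepsilon(x)=g(x)-f(x/\lambda)$ is nonnegative. It vanishes on $(-\infty,-b]$.

Let $\mu$ be the Stieltjes measure of the continuous nondecreasing function $f$. It is a nonzero measure on $(0,\infty)$, and $f(x)=\int\mathbf 1_{\{a<x\}}\,\mu(da)$. Consequently,
$$R(y)=\int_{-b}^\infty\varepsilon(x)\varphi_{\sigma_t}(x+y)\,dx+\int_{(0,\infty)}\rho_a(y)\,\mu(da),\tag{18}$$
where
$$\rho_a(y)=\bar\Phi\Big(\frac{\lambda a+y}{\sigma_t}\Big)-\bar\Phi\Big(\frac{a+y}{\sigma_s}\Big).$$

**Proof of (R$_n$).** By (16), $\rho_a(y)\ge0$ for $a>0$ and $y\ge0$. Hence $R(y)\ge0$ for $y\ge0$.

**Proof of (B$_n$).** By (2), $\Delta_n(0;s,t)=-\gamma_nR(0)\le0$. Thus $\beta_n(s,t)\ge0$, and so $\beta_n(s,t)=b$ by (3).

If $s>t$, then $\rho_a(0)>0$ for every $a>0$. Since $\gamma_n>0$, we also obtain
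$$\Delta_n(0;s,t)<0\qquad(s>t,\ n\ge2).\tag{19}$$

**Proof of (S$_n$).** For $y>0$, equations (2) and (4) give
$$\frac{\Delta_n(y;s,t)}y=1-\gamma_n+\gamma_n\Big[\frac{K_{\sigma_s}f(y)}y-\frac{R(y)}y\Big].\tag{20}$$
By (S$_{n-1}$) and Lemma 6(a), the ratio $K_{\sigma_s}f(y)/y$ is nondecreasing and at most 1. Since $R\ge0$, the right side of (20) is at most 1.

The function $\Delta_n^+(\cdot\,;s,t)$ vanishes up to $b$ and is positive beyond $b$. It therefore remains to show that $R(y)/y$ is nonincreasing on $(b,\infty)$.

For $y>b$, we have $x+y>0$ throughout the first integral in (18). That integral is thus nonnegative and nonincreasing in $y$, and it remains so after division by $y$.

For the second integral, put
$$\Psi(\alpha,w)=\bar\Phi(\alpha+w)+w\,\varphi(\alpha+w).$$
For $\alpha,w\ge0$,
$$\partial_\alpha\Psi=-\big(1+w(\alpha+w)\big)\varphi(\alpha+w)\le0,\qquad
\partial_w\Psi=-w(\alpha+w)\varphi(\alpha+w)\le0 .$$
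By (16),
$$\rho_a(y)-y\rho_a'(y)=\Psi\Big(\frac{\lambda a}{\sigma_t},\frac y{\sigma_t}\Big)-\Psi\Big(\frac a{\sigma_s},\frac y{\sigma_s}\Big)\ge0 .$$
So each $\rho_a(y)/y$ is nonincreasing on $(0,\infty)$. This proves (S$_n$).

**Proof of (C$_n$).** Now let $s\le s'$ and $t\ge t'$ be arbitrary. We may assume $b_n(s',t')>0$. Then (B$_n$) forces $s'<t'$. Hence $s<t$ and $b_n(t,s)=0$.

Apply (T$_n$) with $u=0$ and $v=t'b_n(s',t')$. Its right side is zero, so $\beta_n(s,t)\le-v/t$. That is, $t\,b_n(s,t)\ge v$.

This completes the induction and proves Proposition 4. ∎

## 7. Proofs of Theorems 1 and 2

Let $s\le t$. By (1) and (B$_n$), we have $\beta_n(s,t)=-b_n(s,t)\le0$. Since $\Delta_n$ is strictly increasing, arm 1 is optimal exactly when $m_1-m_2\ge-b_n(s,t)$. It is uniquely optimal when this inequality is strict. By (1) and (19), $b_n(s,t)>0$ whenever $s<t$ and $n\ge2$.

This proves Theorem 1 and the first assertion of Theorem 2. The two monotonicity laws are (12) and (C$_n$). ∎

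**Remark.** The optimality assertion of Theorem 1 extends to infinite summable discount sequences that are nonincreasing and log-concave. Truncating after round $N$ changes the value of any strategy by at most $\mathbb E(|\theta_1|+|\theta_2|)\sum_{k>N}a_k$, so we may pass to the limit. This recovers the geometric case without the index theorem.

## 8. Bernoulli arms: proof of Theorem 3

A $\mathrm{Beta}(p,q)$ arm has weight $p+q$ and mean $p/(p+q)$. Write $D_n(p,q;p',q')$ for the advantage of arm 1, and $m_1,m_2$ for the means. Then $D_1=m_1-m_2$, and the derivation of (2) gives
$$\begin{aligned}
D_n={}&(1-\gamma_n)(m_1-m_2)\\
&+\gamma_n\big[m_1D_{n-1}^+(p+1,q;p',q')+(1-m_1)D^+_{n-1}(p,q+1;p',q')\big]\\
&-\gamma_n\big[m_2D_{n-1}^-(p,q;p'+1,q')+(1-m_2)D^-_{n-1}(p,q;p',q'+1)\big].
\end{aligned}\tag{21}$$
Here we use only $0\le\gamma_n\le1$.

By induction, $D_n$ is nondecreasing in $p$ and $q'$, and nonincreasing in $q$ and $p'$. It vanishes for identical priors. This gives a fact due to Berry [1]:

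$(\dagger)$ *An arm is optimal if its first beta parameter is at least that of the other arm and its second is at most that of the other arm.*

We prove Theorem 3 by induction on the horizon $n$. The case $n=1$ is clear. Let the weights be $s$ and $t=s+\delta$. Raising $m_2$ at fixed weight can only lower $D_n$, so we may assume $m_1=m_2=c$. The hypothesis on the horizon is then
$$n\le\delta+3+\frac1{1-c}.\tag{22}$$

Consider a record of $i$ outcomes on arm 1 with $f_1$ failures, and $j$ outcomes on arm 2 with $f_2$ failures, where $i+j<n$. Put
$$u=(1-c)i-f_1,\qquad v=(1-c)j-f_2.$$
Let $A$ be the advantage of arm 1 after these records, with $n-i-j$ rounds left. Let $B$ be the same quantity when the two initial priors are exchanged. The posterior means are
$$\Big(c+\frac u{s+i},\ c+\frac v{t+j}\Big)\ \text{ for }A,\qquad
\Big(c+\frac u{t+i},\ c+\frac v{s+j}\Big)\ \text{ for }B.$$

We claim that $A\ge B$ whenever $u,v\ge0$. For empty records $B=-A$, so the claim proves the theorem.

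Use downward induction on $i+j$. The difference of means is at least as large for $A$ as for $B$. This settles the case $i+j=n-1$, and it handles the first term of (21) in general.

Consider the first bracket in (21). The success probability is at least as large for $A$, and a success leaves at least as large an advantage as a failure. It therefore suffices to show that $A^+\ge B^+$ after either outcome on arm 1. If the new value of $u$ is nonnegative, this is the induction hypothesis of the claim.

Suppose instead that the new value of $u$ is negative. The new failure count $f_1'$ is then at least 1. We show that $B\le0$ at the new position. There, arm 1 has mean below $c$, arm 2 has mean $c'\ge c$, and $h=n-i-j-1$ rounds remain. The weight of arm 1 minus the weight of arm 2 is $\delta'=\delta+i+1-j$.

* If $h=1$, then $B<0$.
* If $\delta'\ge0$, then (22) gives $h-\delta'=n-\delta-2i-2\le3+1/(1-c')$. The theorem at horizon $h$, with the arms exchanged, gives $B\le0$.
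* If $h\ge2$ and $\delta'<0$, then arm 2 has the larger weight and the larger mean, hence the larger first parameter. Also $j\le n-3$, so $v\ge0$ and (22) give $f_2\le(1-c)j\le(1-c)\delta+1$. Thus the second parameters satisfy $(1-c)s+f_2\le(1-c)t+f_1'$. By $(\dagger)$, $B\le0$.

The second bracket in (21) is handled symmetrically, since exchanging the two records replaces $(A,B)$ by $(-B,-A)$. This proves the claim and Theorem 3. ∎

Berry's Bernoulli conjecture for unrestricted horizons remains open. The reflection argument behind (H) uses the symmetry of normal increments, which Bernoulli increments lack.
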